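\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On the Limit Laws of Wavelet Statistics for Spherical Random Fields with Arbitrary Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the high frequency limit laws of nonlinear statistics of wavelet coefficients for isotropic Gaussian fields on the sphere, without smoothness or decay assumptions on the angular power spectrum or on the filter. For complete maps, and any polynomial or non-odd nonlinearity, every limit is Gaussian conditionally on the low multipoles. The central limit theorem holds if and only if the nonlinear influence of each fixed multipole vanishes. In even Hermite rank (and in odd rank at least five, under a parity condition) every limit is the integral of a Wick power plus a Gaussian variable, also on grids and subregions. It follows that standard needlet statistics are asymptotically Gaussian for every spectrum. For Mexican needlets of order $p$, spectral index $\alpha\le 4p+2$ and Hermite rank $q\ge2$, this is so exactly when $\alpha\le 4p+2-2/q$.

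\begin{itemize}
\item \textbf{Keywords and Phrases:} Spherical Random Fields, Needlets, Central and Non-Central Limit Theorems, Wiener Chaos, Cosmic Variance
\item \textbf{AMS Classification:} Primary 60G60; Secondary 60F05, 62M40, 42C40
\end{itemize}
\end{abstract}

\section{Introduction}

Inference on the Cosmic Microwave Background has to be drawn from one realization of an isotropic random field on the sphere. Only the resolution can grow, and spherical wavelets are the usual device for turning resolution into sample size. The best understood are the needlets of \cite{npw}. Baldi, Kerkyacharian, Marinucci and Picard \cite{bkmp} showed that needlet coefficients decorrelate at high frequency, and deduced a central limit theorem for polynomial statistics. This result underlies needlet estimators of the spectrum and needlet tests of Gaussianity.

Lan and Marinucci \cite{lm} asked how far such behaviour extends to other wavelets. They studied the Mexican needlets of order $p$ of \cite{gm}, for a spectrum that is a smooth perturbation of $l^{-\alpha}$. They proved that the coefficients decorrelate when $\alpha<4p+2$ (see also \cite{mayeli}) and do not when $\alpha>4p+2$, and they obtained a central limit theorem for $\alpha<4p$. They traced the failure to cosmic variance: the lowest multipoles enter the coefficients at every scale and never average out. This leaves a basic question. Is cosmic variance the only mechanism that can spoil Gaussian limits, or only the one that remains once the spectrum is assumed smooth? The spectrum is the unknown of the statistical problem, so assumptions on it are hard to justify.

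Later work has enlarged the list of sufficient conditions. Central limit theorems are known for needlet polyspectra \cite{cm}, for needlets of flexible bandwidth under weaker smoothness assumptions \cite{dmt}, and for single multipoles \cite{mw,mr}. In Euclidean space, Maini and Nourdin \cite{mn} gave a sufficient spectral condition for isotropic fields that goes beyond the Breuer--Major theorem \cite{bm}. Di Lillo, Maini and Marinucci \cite{dmm} recently found a transition between Gaussian and non-Gaussian limits on the sphere for deep random neural networks. They observed that no natural high frequency model with non-Gaussian limits was known, and they left open the search for a general framework.

Our aim is to answer the question for arbitrary spectra and filters. Theorem \ref{main} shows that the high multipoles can contribute only conditionally Gaussian noise, and gives a necessary and sufficient condition for the central limit theorem. Theorem \ref{wickthm} identifies the non-Gaussian part of the limit as a Wick power, and applies to sums over grids and subregions. There are both positive and negative consequences. For standard needlets, which discard the low multipoles, the spectral assumption of \cite{bkmp} can be removed altogether in the cases of Corollary \ref{npwcor}, and skewness and kurtosis give a test whose asymptotic level is correct uniformly over spectra. For Mexican needlets there is a range of $\alpha$ in which the coefficients decorrelate and the central limit theorem nevertheless fails.

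The obstacle is that an arbitrary spectrum gives no useful decay of correlations. Moreover, a power of a high frequency field has low multipoles of its own, created by beats, and these could act as a second kind of cosmic variance. On the circle they do: for $X(t)=A\cos Nt+A'\sin Nt$, with $A,A'$ independent standard Gaussians, the law of $\int\varphi(X)dt$ does not depend on $N\geq1$. On the sphere, we show that a beat at one low multipole forces beats at many others, so that none of them can dominate (Lemma \ref{key}). The gain is only logarithmic, but it is uniform in the spectrum.

The logarithm is the one found by Marinucci and Wigman \cite{mw} for the fourth power of a single multipole. The use of positive Clebsch--Gordan convolutions follows \cite{mp}, and the truncation to low frequencies follows \cite{dm}. That limits of Gaussian polynomials are again Gaussian polynomials is a general fact \cite{hmp}; here we determine which polynomials occur. The underlying field is Gaussian throughout, apart from the last remark.

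Section 2 sets up the notation and proves two inequalities for products of Legendre polynomials. Section 3 treats complete maps, Section 4 treats grids and subregions, and Section 5 contains the statistical applications.

\section{Isotropic Random Fields and Wavelet Statistics}

\subsection{Fields and Filters}

Let $dx$ be the uniform probability measure on $S^2$ and $\{Y_{lm}\}$ a real orthonormal basis of spherical harmonics, so that $\sum_mY_{lm}(x)Y_{lm}(y)=(2l+1)P_l(\langle x,y\rangle)$. A centred, mean square continuous, isotropic Gaussian field has the form $T=\sum a_{lm}Y_{lm}$, with independent $a_{lm}\sim N(0,C_l)$. Given bounded real filters $b_j(l)$, put
\[
\beta_j(x)=\sum_{l,m}b_j(l)a_{lm}Y_{lm}(x).
\]
Up to deterministic weights, the wavelet coefficients at scale $j$ are the values of $\beta_j$ on a grid. For a fixed $B>1$, standard needlets have $b_j(l)=b(l/B^j)$ with $b$ supported in $[B^{-1},B]$. Mexican needlets have $b_j(l)=s^pe^{-s}$, where $s=l(l+1)/B^{2j}$.

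The normalized field $X_j=\beta_j/(\E\beta_j^2)^{1/2}$ and its covariance are
\[
X_j=\sum_{l,m}\Big(\frac{w_j(l)}{2l+1}\Big)^{1/2}A_{lm}Y_{lm},\qquad r_j=\sum_lw_j(l)P_l .
\]
Here the $A_{lm}$ are independent standard Gaussians, and $w_j(l)$ is the probability vector proportional to $b_j(l)^2(2l+1)C_l$. Our theorems allow any sequence of probability vectors $w_j$; in particular $T$ may depend on $j$. We often drop the index $j$. A \emph{part} of $X$ or of $r$ is obtained by keeping a subset of the multipoles. The parts with $l\le L$ are denoted by $U_L$ and $u_L$, and $F(t)=\sum_{l\le t}w(l)$.

\begin{condition}\label{dec}
For every fixed $l$, $w_j(l)\to0$ as $j\to\infty$.
\end{condition}

This is just asymptotic uncorrelation. Indeed, by Bernstein's inequality \cite[Theorem 7.3.3]{szego}
\begin{equation}\label{bern}
|P_l(\cos\theta)|\le\min\{1,(l\sin\theta)^{-1/2}\},
\end{equation}
it implies $r_j(x,y)\to0$ for all $x\ne\pm y$, and the converse follows by dominated convergence.

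If only odd multipoles are present, the integral of any odd function of $X$ vanishes. For some statements on odd nonlinearities we keep away from this degeneracy. Let $F^{\rm ev}(t)$ be the sum of $w(l)$ over even $l\le t$.

\begin{condition}\label{bal}
There is $K$ such that $F_j(t)\le KF_j^{\rm ev}(Kt)$ for all $j$ and all $t\ge1$.
\end{condition}

For a kernel $f(x,y)$ depending only on $\langle x,y\rangle$, write $\int f=\int f(x,y)dy$, $\|f\|_a=(\int|f|^a)^{1/a}$ and $\widehat f(l)=\int fP_l$. Thus $\widehat f(l)$ is the eigenvalue of $f$ on harmonics of degree $l$, and $\widehat r(l)=w(l)/(2l+1)$. We write $f\preceq g$ if $\widehat f\le\widehat g$, that is, if $g-f$ is positive definite. This order is preserved under multiplication by positive definite kernels. Since $\iint P_l\,d\nu d\nu\ge0$, for every probability measure $\nu$ we have
\begin{equation}\label{pos}
f\succeq0\quad\Longrightarrow\quad\iint f\,d\nu d\nu\ge\int f\ge0 .
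\end{equation}

\subsection{Nonlinear Statistics}

Let $Z$ be a standard Gaussian variable. Fix a non-affine function $\varphi=\sum_kc_kH_k$ with $\E\varphi(Z)^2<\infty$, where the $H_k$ are the Hermite polynomials. Its \emph{rank} $q$ is the least $k\ge2$ with $c_k\ne0$; a linear term is allowed. We call $\varphi$ \emph{non-odd} if $c_k\ne0$ for some even $k\ge2$. For probability measures $\nu_j$ on $S^2$ we study
\[
S_j=\int\{\varphi(X_j)-c_0\}\,d\nu_j,\qquad\sigma_j^2=\E S_j^2=\sum_{k\ge1}c_k^2\,k!\iint r_j^k\,d\nu_jd\nu_j ,
\]
always assuming $\sigma_j>0$. We say that \emph{the central limit theorem holds} if $S_j/\sigma_j\to_dZ$. Constants $c,C$ do not depend on $j$.

For a centred Gaussian field $V$ with variance $s^2$ and covariance $v$, the Wick power $\wick{V^k}=s^kH_k(V/s)$ has covariance $k!\,v^k$. Wick powers of a sum of independent fields obey the binomial formula, with orthogonal terms.

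Each variable $\int g\,\wick{V^k}\,d\nu$ is a multiple Wiener--It\^o integral $I_k(f)$, with $f=\int g(x)h_x^{\otimes k}d\nu$ and $\langle h_x,h_y\rangle=v(x,y)$. Splitting the $k$ arguments of a kernel $f$ into two non-empty groups turns it into an operator. Let $\|f\|_*$ be the largest norm of these operators. The map $e\mapsto\langle e,h_x^{\otimes a}\rangle$ into $L^2(\nu)$, composed with its adjoint, is the integral operator with kernel $v^a$. Hence, with $M_g$ denoting multiplication by $g$,
\begin{equation}\label{flat}
\|f\|_*=\max_{1\le a<k}\big\|(v^a)^{1/2}M_g(v^{k-a})^{1/2}\big\|_{\op},
\end{equation}
where the square roots and the norm are those of operators on $L^2(\nu)$.

We use two known facts. First, if $W=\sum_{k=1}^QI_k(f_k)$ has unit variance, then
\begin{equation}\label{stein}
d_{TV}(W,Z)\le C_Q\max_{k\ge2}\|f_k\|_* .
\end{equation}
This is the Stein--Malliavin bound in terms of contractions \cite[Chapters 5 and 6]{np}, together with the inequality $\|f_k\otimes_af_{k'}\|\le\|f_k\|_*\|f_{k'}\|$ for $1\le a<k$. Second, an element of a finite sum of Wiener chaoses whose degree is $n\ge2$ is not Gaussian, because its tail is at least $\exp(-Ct^{2/n})$ for large $t$ \cite[Theorem 6.12]{janson}.

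\subsection{Products of Legendre Polynomials}

Put $\tau(a,b,c)=\int P_aP_bP_c$. This vanishes unless the triple is \emph{admissible}, meaning that $a+b+c=2s$ is even and the triangle inequalities hold. In that case Adams' formula \cite{adams} reads
\[
\tau(a,b,c)=\frac{e_{s-a}e_{s-b}e_{s-c}}{(2s+1)e_s},\qquad e_n=4^{-n}\binom{2n}{n}.
\]
The sequence $e_n$ decreases, $e_n^2\ge(4n+1)^{-1}$, and $s-a,s-b\le c$. This gives the first of the inequalities
\begin{equation}\label{tau}
\frac1{(4c+1)(a+b+c+1)}\le\tau(a,b,c)\le\frac1{2b+1}
\end{equation}
for admissible triples. The second follows by evaluating $P_aP_c=\sum_b(2b+1)\tau(a,b,c)P_b$ at $1$.

\begin{lemma}\label{key}
Let $L\ge2$. Let each of $g,g'$ be a product of one or more isotropic covariance functions whose spectra vanish for $l\le L$. Then, for all admissible $(\mu,\mu',\lambda)$,
\begin{equation}\label{keyineq}
\widehat g(\mu)\,\widehat{g'}(\mu')\le\frac{C_\lambda}{\log L}\,\widehat{gg'}(\lambda),
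\end{equation}
where $C_\lambda$ depends only on $\lambda$. In particular, if the Gaussian field $V$ has such a covariance $v$, and $f$ is the kernel of $\int Y_{\lambda m}\wick{V^k}\,dx$ with $k\ge2$, then
\begin{equation}\label{keycor}
\|v\|_2\le C(\log L)^{-1/4}\|v\|_4,\qquad\|f\|_*\le C_\lambda(\log L)^{-1/2}\|f\| .
\end{equation}
\end{lemma}

\begin{proof}
Expand $g$ and $g'$ in Legendre polynomials. For admissible triples $\mu+\mu'+\lambda+1\le(2\lambda+1)(2\mu'+1)$, so (\ref{tau}) gives
\begin{equation}\label{sumadm}
\widehat{gg'}(\lambda)\ge c_\lambda\sum_{(\mu,\mu',\lambda)\ \rm admissible}(\mu+1)\,\widehat g(\mu)\,\widehat{g'}(\mu').
\end{equation}
This proves (\ref{keyineq}) when $\mu\ge\sqrt L$, and also when $L$ is bounded in terms of $\lambda$. We may therefore assume that $L$ is large and that $\mu,\mu'\le\sqrt L+\lambda\le L/2$.

We claim that
\begin{equation}\label{spread}
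\widehat g(\mu+2i)\ge\frac{\widehat g(\mu)}{12(\mu+2i+1)},\qquad0\le i\le L/2 .
\end{equation}
If $g$ has one factor, the right-hand side is zero. Otherwise $g$ is a non-negative combination of products $P_nP_l$ with $l>L$. Suppose that $\tau(n,l,\mu)>0$ and put $c=\mu+2i$. Then $|n-l|\le\mu\le c\le2L-\mu\le n+l$, so $(n,l,c)$ is admissible. Also $n\le2l$, and (\ref{tau}) yields
\[
\tau(n,l,c)\ge\frac1{(4c+1)(6l+1)}\ge\frac{\tau(n,l,\mu)}{12(c+1)} .
\]
This proves (\ref{spread}), and the same bound holds for $g'$ and $\mu'$. All triples $(\mu+2i,\mu'+2i,\lambda)$ are admissible. Keeping only these in (\ref{sumadm}), we obtain
\[
\widehat{gg'}(\lambda)\ge c_\lambda\,\widehat g(\mu)\widehat{g'}(\mu')\sum_{0\le i\le L/2}\frac1{\mu'+2i+1}\ge c_\lambda'\,\widehat g(\mu)\widehat{g'}(\mu')\log L .
\]

The first bound in (\ref{keycor}) is the case $g=g'=v^2$, $\mu=\mu'=\lambda=0$. For the second, note that $\|f\|^2=\widehat{v^k}(\lambda)$. Multiplication by $Y_{\lambda m}$ has norm at most $(2\lambda+1)^{1/2}$. It connects degrees $\mu$ and $\mu'$ only when $(\mu,\mu',\lambda)$ is admissible, so its block matrix has at most $\lambda+1$ non-zero diagonals. By (\ref{flat}),
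\[
\|f\|_*^2\le(\lambda+1)^2(2\lambda+1)\sup\widehat{v^a}(\mu)\,\widehat{v^{k-a}}(\mu'),
\]
the supremum being over $1\le a<k$ and admissible triples. Now apply (\ref{keyineq}).
\end{proof}

The next lemma compares signed and absolute moments of $r$. Put
\[
D_k=\sum_{n\ge0}4^{-n}F(2^n)^k .
\]

\begin{lemma}\label{odd}
For $k\ge5$, every part $v$ of $r$ satisfies $\|v\|_k^k\le CD_k$. Under Condition \ref{bal}, $\int r^k\ge cD_k$ for every $k\ge2$. Consequently, if $k$ is even, or if $k\ge5$ and Condition \ref{bal} holds, then
\begin{equation}\label{major}
\|v\|_k^k\le C\int r^k\qquad\text{for every part $v$ of $r$.}
\end{equation}
\end{lemma}

\begin{proof}
The set where $2^{-n-1}<\sin\theta\le2^{-n}$ has measure at most $4^{-n}$. On it, (\ref{bern}) gives $|v|\le2\sum_{i\ge0}2^{-i/2}F(2^{n+i})$. By Minkowski's inequality,
\[
\|v\|_k\le2\sum_{i\ge0}2^{-i/2+2i/k}D_k^{1/k},
\]
and the series converges for $k>4$.

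For the lower bound, let $M_i=(3/2)^i$. Let $J_i$ be the set of even integers in $[M_i,M_{i+1})$ for $i\ge0$, and let $J_{-1}=\{0\}$. A non-empty $J_i$ has at least $M_i/8$ elements, and any three of them are admissible. By (\ref{tau}), $P_aP_b\succeq cM_i^{-1}\sum_{l\in J_i}P_l$ for $a,b\in J_i$. By induction, the same holds for longer products, with a smaller constant. So any product of $k\ge3$ Legendre polynomials with degrees in $J_i$ has integral at least $cM_i^{-2}$. Discarding the non-negative terms that involve odd degrees or different blocks, we get
\[
\int r^k\ge c\sum_iM_i^{-2}w(J_i)^k .
\]
For $k=2$ this follows instead from $\int r^2=\sum w(l)^2/(2l+1)$ and the Cauchy--Schwarz inequality. Since the weights are geometric, Minkowski's inequality gives
\[
\sum_n4^{-n}F^{\rm ev}(2^n)^k\le\sum_iM_i^{-2}\Big(\sum_{i'\le i}w(J_{i'})\Big)^k\le C\sum_iM_i^{-2}w(J_i)^k .
\]
Under Condition \ref{bal} the left-hand side is at least $cD_k$. Finally, for even $k$, (\ref{major}) follows directly from $v^k\preceq r^k$.
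\end{proof}

\section{Limit Laws of Wavelet Statistics, I: Complete Maps}

In this section $\nu_j=dx$. The identity $\int r^k=\sum_lw(l)\widehat{r^{k-1}}(l)$ divides the variance among the multipoles. Accordingly, we define the \emph{nonlinear influence} of the multipole $l$ by
\[
\pi_j(l)=\frac{w_j(l)}{\sigma_j^2}\sum_{k\ge2}c_k^2\,k!\int r_j^{k-1}P_l .
\]
These numbers are non-negative, and $\sum_l\pi_j(l)\le1$.

\begin{theorem}\label{main}
Let $\nu_j=dx$ and assume Condition \ref{dec}. Suppose that $\varphi$ is a polynomial, or that $\varphi$ is non-odd, or that Condition \ref{bal} holds.

(i) The central limit theorem holds if and only if $\pi_j(l)\to0$ for every fixed $l$.

(ii) Every subsequence has a further subsequence along which
\[
S_j/\sigma_j\to_d\mathcal M+\mathcal V^{1/2}Z ,
\]
where $\mathcal M$ and $\mathcal V\ge0$ belong to a finite sum of Wiener chaoses of the array $(A_{lm})$, and $Z$ is independent of this array.
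\end{theorem}

\begin{proof}
There is an integer $Q_0\ge2$ such that either $c_k=0$ for all $k>Q_0$, or
\begin{equation}\label{tight}
\int|r_j|^{Q_0}=O(\sigma_j^2).
\end{equation}
Indeed, if $\varphi$ is not a polynomial, we can choose $Q_0$ with $c_{Q_0}\ne0$ to which (\ref{major}) applies. Since $|r|\le1$, the orders $k>Q\ge Q_0$ contribute at most $\varepsilon(Q)\sigma_j^2$ to the variance, where $\varepsilon(Q)\to0$ as $Q\to\infty$.

\emph{Step 1: separation of scales.} Pass to a subsequence along which $\pi_j(l)\to\pi(l)$ for every $l$. Choose $L_j\to\infty$ so slowly that
\[
\sum_{l\le L_j}|\pi_j(l)-\pi(l)|\to0 .
\]
Let $V$ be the part of $X_j$ with $l>L_j$, and $v$ its covariance. For fixed $L$ and large $j$, write $U=U_L$, $u=u_L$ and $r=u+u'+v$, so that $u'$ carries the multipoles $L<l\le L_j$. Put
\[
S_j^{Q,L}=\sigma_j^{-1}\sum_{k=1}^Qc_k\int\wick{(U+V)^k}\,dx .
\]
This is the orthogonal projection of $S_j/\sigma_j$ on the chaoses of order at most $Q$ generated by $U$ and $V$. We have $\int u'=0$ and $r^k-(u+v)^k\preceq ku'r^{k-1}$. Therefore
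\begin{equation}\label{gap}
\limsup_j\E\big(S_j/\sigma_j-S_j^{Q,L}\big)^2\le\varepsilon(Q)+Q\sum_{l>L}\pi(l).
\end{equation}
The right-hand side tends to zero as $L\to\infty$ and then $Q\to\infty$.

\emph{Step 2: convergence.} The field $\wick{U^a}$ is a spherical polynomial of degree at most $aL$. Hence
\[
\int\wick{U^a}\,\wick{V^n}\,dx=\sum_{\lambda\le aL}\sum_m\Big(\int Y_{\lambda m}\wick{U^a}\,dx\Big)\Big(\int Y_{\lambda m}\wick{V^n}\,dx\Big).
\]
For $n=1$ and $a\le Q$ this vanishes as soon as $L_j\ge QL$. For an index $\iota=(n,\lambda,m)$ with $n\ge2$, let $\zeta_\iota^{(j)}$ be $\int Y_{\lambda m}\wick{V^n}\,dx$ divided by its standard deviation. After a diagonal extraction, this standard deviation is either eventually positive or eventually zero; in the second case we delete the index.

By isotropy the $\zeta_\iota^{(j)}$ are uncorrelated. By (\ref{keycor}), (\ref{stein}) and the Cram\'er--Wold device, any finite number of them converge jointly to independent standard Gaussians $\zeta_\iota$. For large $j$ they are independent of $(A_{lm})_{l\le L}$, and we take the $\zeta_\iota$ independent of all the $A_{lm}$. We add one more index $\iota=\emptyset$, with $n=\lambda=0$ and $\zeta_\emptyset^{(j)}=\zeta_\emptyset=1$.

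Let $\chi$ range over the orthonormal Hermite monomials in the $A_{lm}$. For large $j$,
\[
S_j^{Q,L}=\sum\theta_j(\chi,\iota)\,\chi\,\zeta_\iota^{(j)},\qquad\theta_j(\chi,\iota)=\sigma_j^{-1}\E\big[S_j\,\chi\,\zeta_\iota^{(j)}\big].
\]
The sum is over the finite set of pairs for which $\chi$ involves only multipoles $l\le L$, $\deg\chi+n\le Q$ and $\lambda\le QL$. The coefficients do not depend on $Q$ or $L$, and the sum of their squares is at most one. Extract once more, so that $\theta_j\to\theta$ pointwise. Then $S_j^{Q,L}$ converges in law, and in second moment, to a partial sum of the orthogonal series
\[
S=\sum_{\chi,\iota}\theta(\chi,\iota)\,\chi\,\zeta_\iota .
\]
By (\ref{gap}), $S_j/\sigma_j\to_dS$ and $\E S^2=1$.

\emph{Step 3: the degree of the limit.} Let $\Delta_k$ be the sum of $\theta(\chi,\iota)^2$ over the pairs with $\chi\ne1$ and $\deg\chi+n=k$. Then
\[
\Delta_k=\lim_{L\to\infty}\lim_j\frac{c_k^2\,k!}{\sigma_j^2}\int\{(u+v)^k-v^k\}.
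\]
For $k>Q_0$ the integral is at most
\[
k\int ur^{k-1}\le kF_j(L)\int|r|^{Q_0}.
\]
By Condition \ref{dec} and (\ref{tight}), $\Delta_k=0$. The same bound shows that the orders $k>Q_0$ together contribute $o(1)$ to each $\pi_j(l)$.

It follows that $S$ has degree at most $Q_0$ in the variables $(A,\zeta)$. It is affine in $\zeta$. Conditionally on $A$ it is therefore Gaussian, with mean and variance
\[
\mathcal M=\sum_\chi\theta(\chi,\emptyset)\chi,\qquad\mathcal V=\sum_{\iota\ne\emptyset}\Big(\sum_\chi\theta(\chi,\iota)\chi\Big)^2 .
\]
This proves (ii).

For $2\le k\le Q_0$, we may replace $(u+v)^k-v^k$ by $r^k-(r-u)^k$ in the formula for $\Delta_k$. Indeed, the difference lies between $0$ and $r^k-(u+v)^k$ in the order $\preceq$, so it is negligible by Step 1. Since
\[
ur^{k-1}\preceq r^k-(r-u)^k\preceq kur^{k-1},
\]
we obtain
\[
\sum_l\pi(l)\le\sum_{k=2}^{Q_0}\Delta_k\le Q_0\sum_l\pi(l).
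\]
The middle term is the variance of the part of $S$ of degree at least two in $(A,\zeta)$. If $\pi\equiv0$, then $S$ is linear, hence standard Gaussian. Otherwise $S$ has finite degree at least two, and is not Gaussian. As the initial subsequence was arbitrary, (i) follows.
\end{proof}

\begin{remark}
Suppose that $w(l)=0$ for $l\le L$, and let $\varphi$ be a polynomial of degree at most $Q$. Then (\ref{stein}) and (\ref{keycor}), with $\lambda=0$, give
\begin{equation}\label{rate}
d_{TV}(S/\sigma,Z)\le C_Q(\log L)^{-1/2},
\end{equation}
uniformly in the spectrum and in the coefficients of $\varphi$.

The same bound holds for the normalized polyspectrum $\int\wick{\beta_{j_1}\cdots\beta_{j_k}}\,dx$, for any $2\le k\le Q$ non-negative filters vanishing on $l\le L$, whenever its variance is positive. Indeed, (\ref{keyineq}) gives (\ref{keycor}) for the unsymmetrized kernel. Symmetrization does not increase $\|\cdot\|_*$. It divides the squared norm by at most $k!$, because all cross-covariances are positive definite. This covers the needlet bispectrum of \cite{lmbis}, for every spectrum and every non-degenerate configuration of diverging scales.
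\end{remark}

\section{Limit Laws of Wavelet Statistics, II: Grids, Subregions and Wick Powers}

We now identify the limits explicitly and allow general measures $\nu_j$. The coefficients are still those of the complete map; $\nu_j$ selects and weights them. We require only that a discrete $\nu_j$ resolves the scale of the field.

\begin{condition}\label{samp}
There is $K$ such that one of the following holds.

(a) Each $\nu_j$ has a density bounded by $K$; in this case we put $N_j=\infty$.

(b) There are $N_j\ge1$ such that every cap of radius $1/N_j$ has $\nu_j$-measure at most $KN_j^{-2}$, and $w_j(l)\le KN_j^2l^{-3}$ for $l>N_j$.
\end{condition}

Write $\|f\|_{a,\nu}=\sup_x\|f(x,\cdot)\|_{L^a(\nu_j)}$, and let $\|\cdot\|_{\op}$ be the operator norm on $L^2(\nu_j)$.

\begin{lemma}\label{mz}
Assume Conditions \ref{dec} and \ref{samp}. Let $v$ be a part of $r$, and $v^\flat$ its part with $l\le N$. For $a\ge2$,
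\begin{equation}\label{transfer}
\|v\|_{a,\nu}\le C(\|v^\flat\|_a+N^{-2/a}),\qquad\|v\|_{\op}\le C\big(\max_l\widehat v(l)+N^{-2}\big).
\end{equation}
In case (b), $N_j\to\infty$, and there is a constant $K'$ such that $F(K'N)\ge1/2$ and $N^{-2/a}\le C\|u_{K'N}\|_a$.
\end{lemma}

\begin{proof}
Case (a) is immediate. In case (b), recall from \cite{npw} that spherical polynomials of degree at most $M$ are reproduced by a kernel bounded by $CM^2(1+Md(x,y))^{-3}$. For $M\ge N$ the integral of this bound against $\nu$ is at most $C(M/N)^2$. By H\"older's inequality, such polynomials $P$ satisfy the Marcinkiewicz--Zygmund and Nikolskii bounds
\[
\int|P|^ad\nu\le C(M/N)^2\int|P|^adx,\qquad\sup|P|\le CM^{2/a}\|P\|_a .
\]
The first of these gives (\ref{transfer}) for $v^\flat$.

For $n\ge1$, let $z_n$ be the part of $v$ with $2^{n-1}N<l\le2^nN$. Then $\widehat{z_n}\le C16^{-n}N^{-2}$, whence
\[
\|z_n\|_{2,\nu}\le C4^{-n}N^{-1},\qquad\|z_n\|_{\op}\le C4^{-n}N^{-2}.
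\]
Summing over $n$ and using $|v-v^\flat|\le1$ completes the proof of (\ref{transfer}).

The bound on $w(l)$ gives $F(K'N)\ge1/2$ for a large constant $K'$. So $N_j\to\infty$, by Condition \ref{dec}. The last claim is Nikolskii's inequality for $u_{K'N}$.
\end{proof}

Given numbers $\omega(l)\ge0$, consider the possibly generalized Gaussian field
\[
\Phi=\sum_{l,m}\Big(\frac{\omega(l)}{2l+1}\Big)^{1/2}A_{lm}Y_{lm}.
\]
Let $\Phi_L$ be its part with $l\le L$, and $\rho_L$ the covariance of $\Phi_L$. The variables $\int\wick{\Phi_L^q}\,d\nu$ form a martingale in $L$. When it is bounded in $L^2$, we denote its limit by $\int\wick{\Phi^q}\,d\nu$.

\begin{theorem}\label{wickthm}
Assume Conditions \ref{dec} and \ref{samp}. Suppose that the rank $q$ is even, or that $q\ge5$ and Condition \ref{bal} holds.

(i) The central limit theorem holds if and only if $w_j(l)^q=o(\sigma_j^2)$ for every fixed $l$.

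(ii) Every subsequence has a further subsequence along which $\nu_j\to\nu$ weakly, $w_j(l)/\sigma_j^{2/q}\to\omega(l)<\infty$ for every $l$, and
\[
S_j/\sigma_j\to_dc_q\int\wick{\Phi^q}\,d\nu+G .
\]
Here $G$ is centred and jointly Gaussian with $(A_{lm})$. It is independent of $(A_{lm})$ if $c_1=0$.
\end{theorem}

\begin{proof}
Put $\kappa=\sigma_j^{2/q}$. For a fixed $L$, write $X=U+V$ and $r=u+v$, where $U=U_L$ and $u=u_L$.

\emph{Step 1: norm estimates.} By (\ref{pos}) and (\ref{major}), every part of $r$ has $L^q$ norm at most $C\|r\|_q\le C'\kappa$. Lemma \ref{mz} and the bound $w(l)\le(2l+1)\|r\|_q$ then give
\begin{equation}\label{apriori}
N^{-2/q}\le C\kappa,\qquad\|r\|_{q,\nu}\le C\|r\|_q\le C'\kappa,\qquad F(L)\le C_L\kappa .
\end{equation}
We claim that
\begin{equation}\label{compact}
\lim_{L\to\infty}\limsup_j\kappa^{-a}\|r^a-u_L^a\|_{\op}=0,\qquad1\le a<q .
\end{equation}
For $q=2$ this follows from (\ref{transfer}), since $\widehat v(l)\le(2L+1)^{-1/2}\|r\|_2$ and $N^{-2}=o(\kappa)$.

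For $q\ge4$, Lemma \ref{key} gives $\|v^\flat\|_2\le C(\log L)^{-1/4}\kappa$. Interpolating with $\|v^\flat\|_q\le C\kappa$ and using (\ref{transfer}), we get
\[
\lim_{L\to\infty}\limsup_j\kappa^{-1}\|v\|_{q-1,\nu}=0 .
\]
The claim now follows from Schur's test:
\[
\|r^a-u^a\|_{\op}\le\|r^a-u^a\|_{1,\nu}\le a\|v\|_{a,\nu}(\|r\|_{a,\nu}+\|v\|_{a,\nu})^{a-1}.
\]

\emph{Step 2: the low multipoles.} By (\ref{apriori}) we can extract a subsequence along which $\nu_j$ and all the ratios $w_j(l)/\kappa$ converge. Then $u_L/\kappa\to\rho_L$ uniformly. The numbers $R_L=\iint\rho_L^q\,d\nu d\nu$ increase to a limit $R\le(c_q^2q!)^{-1}$, so $\int\wick{\Phi^q}\,d\nu$ exists.

We may also assume that the coefficient of each $A_{lm}$ in $\sigma_j^{-1}c_1\int X_j\,d\nu_j$ converges. The limits are square summable and define a Gaussian variable $G'$. Consequently
\[
S^{\rm low}=\sigma_j^{-1}\int\big(c_1U+c_q\wick{U^q}\big)d\nu_j
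\]
converges in $L^2$ to $G'+c_q\int\wick{\Phi^q}\,d\nu$, as $j\to\infty$ and then $L\to\infty$.

\emph{Step 3: the high multipoles.} For $Q\ge q$, put
\[
S^{\rm high}=\sigma_j^{-1}\sum_{k=1}^Qc_k\int\wick{V^k}\,d\nu_j ,
\]
which is independent of $S^{\rm low}$. Let $f_k$ be the kernel of $\int\wick{V^k}\,d\nu_j$, where $k\ge q$. Multiplying a kernel pointwise by a covariance function bounded by one does not increase its operator norm. Hence (\ref{flat}) gives
\[
\|f_k\|_*^2\le\max_{1\le a<q}\|v^a\|_{\op}\|v^{q-a}\|_{\op}.
\]
Since $0\preceq v^a\preceq r^a-u^a$, (\ref{compact}) shows that $\|f_k\|_*/\sigma_j\to0$, as $j\to\infty$ and then $L\to\infty$.

\emph{Step 4: the remainder.} We bound the variance of $S_j-\sigma_j(S^{\rm low}+S^{\rm high})$ order by order; all double integrals are with respect to $\nu_j\otimes\nu_j$. By (\ref{apriori}), the orders $k>Q$ contribute at most $C\sigma_j^2\sum_{k>Q}c_k^2k!$. For $q<k\le Q$, Condition \ref{dec} gives
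\[
\iint(r^k-v^k)\le k\iint ur^{k-1}\le kF_j(L)\|r\|_{q,\nu}^q=o(\sigma_j^2).
\]
For $k=q$, the binomial formula gives $r^q-u^q-v^q\preceq qu(r^{q-1}-u^{q-1})$. The operator $u$ is positive, with trace $F(L)$. So for $L'>L$,
\[
\iint u(r^{q-1}-u^{q-1})\le F(L)\|r^{q-1}-u_{L'}^{q-1}\|_{\op}+\iint(u_{L'}^q-u^q).
\]
Divide by $\kappa^q$, and let $j\to\infty$ and then $L'\to\infty$. By (\ref{apriori}) and (\ref{compact}), the upper limit is at most $R-R_L$, which tends to zero as $L\to\infty$.

\emph{Step 5: conclusion.} The errors in Steps 2--4 vanish when $j$, then $L$, and then $Q$ tend to infinity. We can therefore choose $L=L_j\to\infty$ and $Q=Q_j\to\infty$ along which they all tend to zero, including the right-hand side of (\ref{stein}) for the kernels of $S^{\rm high}$. Extract so that the variance of $S^{\rm high}$ converges, to $s^2$ say. Then $S^{\rm high}\to_dsZ$, and (ii) holds with $G=G'+sZ$. The limit has unit variance.

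If $\omega\equiv0$, the limit is standard Gaussian. Otherwise $R\ge\int\rho_L^q>0$ for large $L$. This is clear for even $q$. For odd $q$, Condition \ref{bal} gives $\omega(l)>0$ for some even $l$, and $\int P_l^q>0$ by the proof of Lemma \ref{odd}. The limit then has degree $q$ and is not Gaussian. This proves (i).
\end{proof}

When $c_1=0$, (\ref{apriori}) shows that $\sigma_j^2$ is of exact order $\|r_j\|_q^q$. The criterion then depends on $\varphi$ only through its rank, and not at all on $\nu_j$. \emph{The central limit theorem holds if and only if $r_j/\|r_j\|_q$ tends to zero weakly in $L^q$.}

\begin{remark}
Rank three is a real exception. Take $\varphi=H_3$, $\nu_j=dx$, $w(2)=\epsilon$ and $w(n)=1-\epsilon$, where $n\to\infty$ through even integers and $n^{-1}\ll\epsilon\ll n^{-1/2}$. By Adams' formula, $\tau(2,n,n)\asymp n^{-1}$ and $\tau(n,n,n)\asymp n^{-2}$. So $\sigma^2\asymp\epsilon/n$ and $w(2)^3=o(\sigma^2)$. Yet the term $3\int U_2\wick{V^2}\,dx$ dominates, and the limit is $5^{-1/2}\sum_{m=-2}^2A_{2m}\zeta_m$, with independent standard Gaussians $\zeta_m$. Thus the variance $\mathcal V$ in Theorem \ref{main} can be random.
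\end{remark}

\begin{remark}\label{three}
For $q=3$, Theorem \ref{main} gives the exact criterion on complete maps. For general $\nu_j$ we have only a sufficient one: under Conditions \ref{dec}, \ref{bal} and \ref{samp}, the central limit theorem holds if
\begin{equation}\label{suff}
\|r\|_{\op}\|r\|_{2,\nu}^2=o(\sigma_j^2).
\end{equation}
Indeed, Lemmas \ref{odd} and \ref{mz} give $\|r\|_{5,\nu}^5\le C(D_5+N^{-2})\le C'D_3\le C''\sigma_j^2$, so the Hermite expansion can be truncated uniformly in $j$. As in Step 3, each kernel of order $k\ge3$ satisfies $\|f_k\|_*^2\le\|r\|_{\op}\|r^2\|_{\op}\le\|r\|_{\op}\|r\|_{2,\nu}^2$. It remains to apply (\ref{stein}).
\end{remark}

\section{Statistical Applications}

Call $(\nu_j)$ \emph{regular} if the $\nu_j$ have uniformly bounded densities, or if $\nu_j$ is uniform on a $cB^{-j}$-separated set of at least $cB^{2j}$ points. The second case gives the usual sums over needlet coefficients, on the whole grid or on any fixed fraction of it. For both families of needlets below, Condition \ref{samp} then holds, with $N_j=B^{j+1}$ in the discrete case.

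\begin{corollary}\label{npwcor}
For standard needlets and an arbitrary spectrum, the central limit theorem holds in each of the following cases.

(a) $\nu_j=dx$, and $\varphi$ is a polynomial or is non-odd. The convergence is then uniform over all spectra with $\sigma_j>0$.

(b) $(\nu_j)$ is regular and $q$ is even.

(c) $(\nu_j)$ is regular, $q$ is odd, and $\sum_{l\ \rm even}w_j(l)$ is bounded away from zero. If $q=3$ and $\nu_j\ne dx$, we also require $\max_lw_j(l)\to0$.
\end{corollary}

\begin{proof}
For fixed $l$, both $w_j(l)$ and $\pi_j(l)$ are eventually zero. In (c), Condition \ref{bal} holds because $w_j$ is supported in $[B^{j-1},B^{j+1}]$. So Theorems \ref{main} and \ref{wickthm} cover all cases except the last one. There, the left-hand side of (\ref{suff}) is $o(B^{-2j})$ by (\ref{transfer}), while $\sigma_j^2\ge cD_3\ge c'B^{-2j}$. The convergence in (a) is uniform because Theorem \ref{main} allows the spectrum to depend on $j$.
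\end{proof}

For instance, (b) applies to the area of the excursion set of $X_j$ above any non-zero level. We next locate the transition for Mexican needlets, assuming only two-sided bounds on the spectrum.

\begin{corollary}\label{mex}
Consider Mexican needlets of order $p\ge1$, with $cl^{-\alpha}\le C_l\le Cl^{-\alpha}$ for $l\ge1$ and $\alpha>2$. Condition \ref{dec} holds if and only if $\alpha\le4p+2$. Let $(\nu_j)$ be regular.

(a) If $\alpha\le4p+2-2/q$, the central limit theorem holds.

(b) If $4p+2-2/q<\alpha\le4p+2$ and $c_1=0$, it fails. More precisely, let $\Gamma_j=B^{4pj}\E\beta_j^2$ and $\Phi=(-\Delta_{S^2})^pT$. If $\nu_j\to\nu$ weakly, then
\[
\Gamma_j^{q/2}S_j\to c_q\int\wick{\Phi^q}\,d\nu\ne0\qquad\text{in }L^2 .
\]
\end{corollary}

\begin{proof}
Put $\gamma=4p+2-\alpha$ and $M=B^j$. Uniformly in $l\ge1$ and $j$,
\[
w_j(l)\asymp\Gamma_j^{-1}l^{\gamma-1}e^{-2l(l+1)/M^2}.
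\]
Here $\Gamma_j$ is of order $M^\gamma$, $\log M$ or $1$, according as $\gamma>0$, $\gamma=0$ or $\gamma<0$. This gives the claim on Condition \ref{dec}. It also gives Conditions \ref{bal} and \ref{samp} when $\gamma\ge0$.

(a) Here $q\gamma\ge2$. By (\ref{pos}) and Lemma \ref{odd},
\[
\sigma_j^2\ge cD_q\ge c'M^{-q\gamma}\sum_{2^n\le M}2^{n(q\gamma-2)} .
\]
So $M^{-q\gamma}=o(\sigma_j^2)$ and $M^{-2}=O(\sigma_j^2)$. For $q\ne3$, Theorem \ref{wickthm} applies. For $q=3$, (\ref{transfer}) gives $\|r\|_{\op}\le CM^{-\min(\gamma,2)}$ and $\|r\|_{2,\nu}^2\le C(M^{-2\gamma}+M^{-2}\log M)$, so (\ref{suff}) holds.

(b) Here $0\le\gamma<2/q$. Any part of $r$ supported in $2^{n-1}<l\le2^n$ has supremum at most $C2^{n\gamma}/\Gamma_j$ and $L^2$ norm at most $C2^{n(\gamma-1)}/\Gamma_j$. Its $L^q$ norm is therefore at most $C2^{n(\gamma-2/q)}/\Gamma_j$. Summing over $n$ and using (\ref{transfer}), we find that $v=r-u_L$ satisfies
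\[
\|r\|_{q,\nu}\le C/\Gamma_j,\qquad\limsup_j\Gamma_j\|v\|_{q,\nu}\le CL^{\gamma-2/q}.
\]
The variance of $S_j-c_q\int\wick{U_L^q}\,d\nu_j$ is at most
\[
C\iint\big(|r^q-u_L^q|+|r|^{q+1}\big)\le C'\big(\|v\|_{q,\nu}\|r\|_{q,\nu}^{q-1}+\|v\|_{q,\nu}^q+F(L)^{q+1}\big).
\]
After multiplication by $\Gamma_j^q$, this vanishes as $j\to\infty$ and then $L\to\infty$. For fixed $L$, $\Gamma_j^{1/2}U_L\to\Phi_L$, which proves the convergence. The limit is non-zero by (\ref{pos}), since $C_2>0$ and $\int P_2^q>0$. Hence it is not Gaussian. If $\nu_j$ does not converge, apply this to a convergent subsequence.
\end{proof}

The range $\alpha<4p$ of \cite{lm} thus extends to a sharp threshold. In case (b) the coefficients are asymptotically independent at any fixed distance other than $0$ and $\pi$, but their statistics are not asymptotically Gaussian. For example, the Mexican needlet estimator of the power, which has $q=2$, has a non-Gaussian limit for $4p+1<\alpha\le4p+2$.

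To use these results one must estimate the variance, and this too can be done without assumptions on the spectrum. For a complete map, let
\[
\widetilde C_l=\frac1{2l+1}\sum_ma_{lm}^2,\qquad\widetilde R_j=\sum_lb_j(l)^2(2l+1)\widetilde C_lP_l ,
\]
and define the studentized skewness and kurtosis
\[
K_{3,j}=\frac{\int\beta_j^3\,dx}{(6\int\widetilde R_j^3)^{1/2}},\qquad K_{4,j}=\frac{\int\beta_j^4\,dx-3(\int\beta_j^2\,dx)^2}{(24\int\widetilde R_j^4)^{1/2}} .
\]

\begin{corollary}\label{test}
Suppose that $b_j(l)=0$ for $l\le L_j$, where $L_j\to\infty$. Then $(K_{3,j},K_{4,j})\to_dN(0,I_2)$, uniformly over all spectra for which $b_j(l)^2C_l>0$ for at least one even $l$.
\end{corollary}

\begin{proof}
Let $R_j$ be the covariance of $\beta_j$. By the exponential bound for chi-square variables, with probability at least $1-2\sum_{l>L_j}e^{-c\epsilon^2l}$ we have
\[
(1-\epsilon)R_j\preceq\widetilde R_j\preceq(1+\epsilon)R_j ,
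\]
for any fixed $0<\epsilon<1$. Hence $\int\widetilde R_j^k/\int R_j^k\to1$ in probability for $k=3,4$. The denominators are positive by the assumption on even multipoles.

Since $\int X_j\,dx=0$, we have $\int X_j^3\,dx=\int H_3(X_j)\,dx$. Moreover,
\[
\int X_j^4\,dx-3\Big(\int X_j^2\,dx\Big)^2=\int H_4(X_j)\,dx-3\Big(\int H_2(X_j)\,dx\Big)^2 .
\]
The last square has mean $2\|r_j\|_2^2$. By (\ref{keycor}) this is $o(\|r_j\|_4^2)$, and so it is negligible against the standard deviation of $\int H_4(X_j)\,dx$. Finally, apply (\ref{rate}) to linear combinations of the normalized integrals of $H_3$ and $H_4$. All these bounds are uniform in the spectrum.
\end{proof}

\begin{remark}
By conditioning, Corollary \ref{test} extends to every field that is Gaussian given a random spectrum in the same class, with arbitrary dependence among the $C_l$. Such fields are in general not Gaussian; see \cite{blm} for examples with a random spectrum. The test based on $K_{3,j}^2+K_{4,j}^2$ therefore has the correct asymptotic level on this larger class, and cannot detect non-Gaussianity of this kind. We have not treated general non-Gaussian fields, nor the leakage that arises when the coefficients themselves are computed from an incomplete map.
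\end{remark}

\begin{thebibliography}{99}

\bibitem{adams} J.C. Adams, On the expression of the product of any two Legendre's coefficients by means of a series of Legendre's coefficients, \emph{Proc. Roy. Soc. London} 27 (1878), 63--71.

\bibitem{bkmp} P. Baldi, G. Kerkyacharian, D. Marinucci, D. Picard, Asymptotics for spherical needlets, \emph{Ann. Statist.} 37 (2009), 1150--1171.

\bibitem{blm} L. Beghin, N. Leonenko, D. Marinucci, Grey random fields on the sphere, arXiv:2610.11806.

\bibitem{bm} P. Breuer, P. Major, Central limit theorems for non-linear functionals of Gaussian fields, \emph{J. Multivariate Anal.} 13 (1983), 425--441.

\bibitem{cm} V. Cammarota, D. Marinucci, On the limiting behaviour of needlets polyspectra, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), 1159--1189.

\bibitem{dmm} S. Di Lillo, L. Maini, D. Marinucci, Phase transitions in the fluctuations of functionals of random neural networks, arXiv:2604.19738.

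\bibitem{dm} R.L. Dobrushin, P. Major, Non-central limit theorems for non-linear functionals of Gaussian fields, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 27--52.

\bibitem{dmt} C. Durastanti, D. Marinucci, A.P. Todino, Flexible-bandwidth needlets, \emph{Bernoulli} 30 (2024), 22--45.

\bibitem{gm} D. Geller, A. Mayeli, Nearly tight frames and space-frequency analysis on compact manifolds, \emph{Math. Z.} 263 (2009), 235--264.

\bibitem{hmp} R. Herry, D. Malicet, G. Poly, Limit distributions for polynomials with independent and identically distributed entries, arXiv:2412.06749.

\bibitem{janson} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{lmbis} X. Lan, D. Marinucci, The needlets bispectrum, \emph{Electron. J. Stat.} 2 (2008), 332--367.

\bibitem{lm} X. Lan, D. Marinucci, On the dependence structure of wavelet coefficients for spherical random fields, \emph{Stochastic Process. Appl.} 119 (2009), 3749--3766.

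\bibitem{mn} L. Maini, I. Nourdin, Spectral central limit theorem for additive functionals of isotropic and stationary Gaussian fields, \emph{Ann. Probab.} 52 (2024), 737--763.

\bibitem{mp} D. Marinucci, G. Peccati, Group representations and high-resolution central limit theorems for subordinated spherical random fields, \emph{Bernoulli} 16 (2010), 798--824.

\bibitem{mr} D. Marinucci, M. Rossi, Stein--Malliavin approximations for nonlinear functionals of random eigenfunctions on $S^d$, \emph{J. Funct. Anal.} 268 (2015), 2379--2420.

\bibitem{mw} D. Marinucci, I. Wigman, On nonlinear functionals of random spherical eigenfunctions, \emph{Comm. Math. Phys.} 327 (2014), 849--872.

\bibitem{mayeli} A. Mayeli, Asymptotic uncorrelation for Mexican needlets, \emph{J. Math. Anal. Appl.} 363 (2010), 336--344.

\bibitem{npw} F.J. Narcowich, P. Petrushev, J.D. Ward, Localized tight frames on spheres, \emph{SIAM J. Math. Anal.} 38 (2006), 574--594.

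\bibitem{np} I. Nourdin, G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
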